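# Integral representations of operator fractional Brownian motions by a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Didier and Pipiras showed that an operator fractional Brownian motion (OFBM) in $\mathbb R^n$, whose exponent has eigenvalues with real parts in $(0,1)$, is a Fourier integral of white noise against a matrix power function. We give an elementary proof that uses neither the spectral theory of stationary increment processes nor Bochner's theorem. The covariance of an OFBM solves linear equations whose solution space has dimension at most $n^2$. The Fourier integrals, indexed by Hermitian matrices, already supply $n^2$ independent solutions. The time domain representation then follows from Euler's integral for the gamma function, with no further condition on the exponent.

## 1. Introduction

Fractional Brownian motion (FBM) with index $H\in(0,1)$ is a real process $B_H$ that (i) is Gaussian, (ii) has stationary increments and (iii) is self-similar:
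$$
\{B_H(ct)\}_{t\in\mathbb R}\overset{\mathcal L}{=}\{c^HB_H(t)\}_{t\in\mathbb R},\qquad c>0. \tag{1.1}
$$
Here $\overset{\mathcal L}{=}$ means that the finite-dimensional distributions agree. These properties force the covariance to be a multiple of $|s|^{2H}+|t|^{2H}-|s-t|^{2H}$. To prove an integral representation of FBM, one therefore only has to check (i)–(iii) for the integral.

An operator fractional Brownian motion (OFBM) is an $\mathbb R^n$-valued process with the same three properties, where the exponent $H$ is a real $n\times n$ matrix and $c^H=\exp(H\log c)$; see [9, 10, 12]. The usual definition also asks for continuity in law and nondegenerate marginals, but we shall not need these assumptions. For $n\ge2$, the classical computation yields only the symmetric part of the covariance, so checking (i)–(iii) no longer seems to be enough.

Didier and Pipiras [5] nevertheless characterized all OFBMs whose exponent has eigenvalues $h_k$ with
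$$
0<\operatorname{Re}h_k<1,\qquad k=1,\dots,n. \tag{1.2}
$$
With $D=H-\frac12I$, their main result [5, Theorem 3.1] is the spectral representation
$$
\{B_H(t)\}_{t\in\mathbb R}\overset{\mathcal L}{=}\Big\{\int_{\mathbb R}\frac{e^{itx}-1}{ix}\big(x_+^{-D}A+x_-^{-D}\overline A\big)\widetilde B(dx)\Big\}_{t\in\mathbb R}, \tag{1.3}
$$
where $A$ is a complex matrix and $\widetilde B$ is a complex white noise. They deduce a time domain representation when no $h_k$ has real part $1/2$, and another when $H=\frac12I$ [5, Theorem 3.2].

The proofs of (1.3) known to us all start from the existence and uniqueness of a matrix-valued spectral measure $F$ for a process with stationary increments [14]. In [5], one shows that $F$ has a density, takes its square root, and upgrades a scaling relation that holds only almost everywhere. Later work gives a shorter route. Baek, Didier and Pipiras [3, Theorem 3.1] eliminate the random drift in the general representation and prove that $F$ is homogeneous. One can then differentiate $F[x,\infty)=x^{-H}F[1,\infty)x^{-H^*}$, as in Didier, Meerschaert and Pipiras [4, Example 3.2]. Shen, Stoev and Hsing [13] extend the spectral approach to intrinsic random functions. In these arguments, the Fourier form and the positivity of the answer are supplied by the general spectral theorem.

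We show that this theorem can be dropped, because the univariate method does extend to OFBMs. The covariance is determined, linearly, by the single real matrix
$$
K=\int_0^1EB_H(1)B_H(u)^*\,du,
$$
which has $n^2$ entries. The covariance of (1.3) depends linearly on the Hermitian matrix $AA^*$, and Hermitian matrices also have $n^2$ real parameters. An injective linear map between spaces of equal finite dimension is onto, and (1.3) follows. The proof needs only calculus, Fubini's theorem and test functions with a prescribed Fourier transform. For the time domain, one application of Euler's integral replaces the case analysis and tabulated integrals of [5, Appendices A and B], and covers every exponent satisfying (1.2).

The closest precedent for our approach is the work of Lavancier, Philippe and Surgailis [11], who also regard the covariance as the solution of a functional equation. They solve it for diagonal $H$, under a differentiability assumption and by means of a uniqueness theorem of Aczél and Hosszú, and they do not derive (1.3). Several of our ingredients are classical. Formula (3.3) below is familiar from spectral theory, and also as the continuous solution of the cocycle functional equation [1, 6]. Step (ii) of our proof is the easy direction of Bochner's theorem. Counting homogeneous solutions and damping Fourier integrals are standard in the theory of homogeneous distributions [7]. To our knowledge, the reduction to $K$ and the resulting proof of (1.3) are new.

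Section 2 fixes notation and lists the equations satisfied by the covariance. Section 3 establishes the spectral and time domain representations. Appendix A computes the Fourier transform needed for the latter.

## 2. Preliminaries

### 2.1. Notation

We write $M(n,\mathbb R)$ and $M(n,\mathbb C)$ for the real and complex $n\times n$ matrices, $M^*$ for the conjugate transpose, and $\overline M$, $\operatorname{Im}M$ for the entrywise conjugate and imaginary part. We set $x_\pm=\max(\pm x,0)$ and $0^M=0$. Complex powers use the principal logarithm.

Condition (1.2) is assumed throughout. Fix $0<a<b<1$ with $a<\operatorname{Re}h_k<b$ for all $k$. The entries of $x^{\pm H}$ are linear combinations of terms $x^{\pm h_k}(\log x)^j$, so
$$
\|x^{\pm H}\|\le C(x^{\pm a}+x^{\pm b}),\qquad x>0. \tag{2.1}
$$

Let $B$ be a standard $\mathbb R^n$-valued Gaussian white noise. Let $\widetilde B$ be a $\mathbb C^n$-valued Gaussian white noise with independent real and imaginary parts, $\widetilde B(-dx)=\overline{\widetilde B(dx)}$ and $E\widetilde B(dx)\widetilde B(dx)^*=I\,dx$. For square integrable matrix kernels with $\kappa_t(-x)=\overline{\kappa_t(x)}$, the process $\int\kappa_t(x)\widetilde B(dx)$ is real, centered and Gaussian, with covariance $\int\kappa_s\kappa_t^*\,dx$. The same holds for real kernels integrated against $B$.

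### 2.2. The covariance equations

Let $X$ be an OFBM with exponent $H$. The vector $X(0)$ has the law of $c^HX(0)$, which tends to $0$ as $c\downarrow0$. Hence $X(0)=0$, and $X(t)-X(s)$ has the law of $(t-s)^HX(1)$ for $s<t$. In particular, $X$ is continuous in mean square. Moreover, $2EX(1)=EX(2)=2^HEX(1)$, while the eigenvalues of $2^H$ have modulus less than $2$. Thus $EX(1)=0$, and $X$ is centered.

The covariance $R(s,t)=EX(s)X(t)^*$ is therefore continuous. For $r,s,t\in\mathbb R$ and $c>0$, it satisfies
$$
R(t,s)=R(s,t)^*, \tag{2.2}
$$
$$
R(s+r,t+r)-R(s,t)=R(s+r,r)+R(r,t+r)-R(r,r), \tag{2.3}
$$
$$
R(cs,ct)=c^HR(s,t)c^{H^*}. \tag{2.4}
$$
Equation (2.3) is the stationarity of the increments, written out.

Let $\mathcal V$ be the real vector space of all continuous functions $R:\mathbb R^2\to M(n,\mathbb R)$ satisfying (2.2)–(2.4). No positivity is required of them. Taking $s=0$ or $t=0$ in (2.3) shows that every $R\in\mathcal V$ vanishes on both axes.

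## 3. Integral representations of OFBMs

### 3.1. Spectral domain representation

**Theorem 3.1.** *Let $B_H$ be an OFBM whose exponent $H$ satisfies (1.2). Then (1.3) holds for some $A\in M(n,\mathbb C)$. Given $H$, the matrix $AA^*$ is unique.*

*Proof.* Put $e_t(x)=(e^{itx}-1)/(ix)$. For any Hermitian matrix $S$, define
$$
f_S(x)=x_+^{-D}Sx_+^{-D^*}+x_-^{-D}\overline Sx_-^{-D^*},\qquad 
R_S(s,t)=\int_{\mathbb R}e_s(x)\overline{e_t(x)}f_S(x)\,dx .
$$
By (2.1), $\|f_S(x)\|\le C(|x|^{1-2a}+|x|^{1-2b})$. Hence
$$
|e_t(x)|\le(2+|t|)\min(1,|x|^{-1}),\qquad \int_{\mathbb R}\min(1,x^{-2})\|f_S(x)\|\,dx<\infty, \tag{3.1}
$$
and $R_S$ is well defined and continuous. It is real because $x\mapsto-x$ conjugates the integrand. Equations (2.2), (2.3) and (2.4) follow, respectively, from $f_S^*=f_S$, from $e_{t+r}-e_r=e^{irx}e_t$, and from the substitution $x\mapsto x/c$. Thus $R_S\in\mathcal V$.

The integral in (1.3) has covariance $R_{AA^*}$. Both sides of (1.3) are centered Gaussian, so it remains to show that the covariance of $B_H$ equals $R_S$ for a unique $S$, and that this $S$ is positive semidefinite. There are three steps:

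- (i) $\dim\mathcal V\le n^2$;
- (ii) $R_S$ determines $S$, and $S\ge0$ if $R_S$ is the covariance of $B_H$;
- (iii) every element of $\mathcal V$ is some $R_S$.

*Step (i).* Let $R\in\mathcal V$. Call a function *split* if it has the form $\alpha(s)+\beta(t)$ with $\alpha,\beta$ continuous. The right-hand side of (2.3) is split, so the average
$$
Q(s,t)=\int_0^1R(s+r,t+r)\,dr
$$
differs from $R$ by a split function. Write $R(s+1,t+1)-R(s,t)=\alpha(s)+\beta(t)$, again by (2.3). Then
$$
\frac{d}{dr}Q(s+r,t+r)=\alpha(s+r)+\beta(t+r), \tag{3.2}
$$
so $Q(s,t)-\int_0^s\alpha-\int_0^t\beta$ depends only on $s-t$. Consequently $R(s,t)+g(s-t)$ is split for some continuous $g$, and we may take $g(0)=0$. A split function is determined by its values on the axes, where $R$ vanishes. Therefore
$$
R(s,t)=g(s)+g(-t)-g(s-t). \tag{3.3}
$$

Now set $K=\int_0^1R(1,u)\,du$ and $G(t)=\int_0^t(g(u)-g(-u))\,du$. For $t>0$, compute the averages of $R(t,u)$ and of $R(u,t)$ over $u\in[0,t]$, once from (3.3) and once from (2.2) and (2.4). This gives
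$$
g(t)-\frac{G(t)}t=t^HKt^{H^*},\qquad g(-t)+\frac{G(t)}t=t^HK^*t^{H^*}. \tag{3.4}
$$
Suppose that $K=0$. Subtracting the two equations gives $G'(t)=2G(t)/t$, so $G(t)=t^2G(1)$. By (3.4), $g(t)=tG(1)$ for all real $t$, and then $R=0$ by (3.3). The linear map $R\mapsto K$ from $\mathcal V$ to $M(n,\mathbb R)$ is thus injective, which proves (i).

*Step (ii).* For $0<\varepsilon<1$, choose a Schwartz function $\psi$ such that $\widehat\psi(x)=\int e^{itx}\psi(t)\,dt$ is supported in $(1-\varepsilon,1+\varepsilon)$ and $\int|\widehat\psi(x)|^2x^{-2}dx=1$. Since $\widehat\psi(0)=0$, we have $\int\psi(t)e_t(x)\,dt=\widehat\psi(x)/(ix)$. Fubini's theorem, justified by (3.1), gives
$$
\iint\psi(s)\overline{\psi(t)}R_S(s,t)\,ds\,dt=\int_{\mathbb R}\frac{|\widehat\psi(x)|^2}{x^2}f_S(x)\,dx . \tag{3.5}
$$
As $\varepsilon\downarrow0$, the right-hand side tends to $f_S(1)=S$. Hence $R_S$ determines $S$. If $R_S$ is the covariance of $B_H$, the left-hand side equals $EZZ^*\ge0$, where $Z$ is the mean square integral $\int\psi(t)B_H(t)\,dt$. Hence $S\ge0$ in that case.

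*Step (iii).* The Hermitian matrices form a real vector space of dimension $n^2$. By (ii), the linear map $S\mapsto R_S$ from this space into $\mathcal V$ is injective. By (i), it is onto.

In particular, the covariance of $B_H$ is $R_S$ for a unique $S$, and $S\ge0$ by (ii). Take $A=S^{1/2}$. $\square$

**Remark 3.1.** Gaussianity serves only to ensure second moments and to pass from covariances to laws. The proof thus identifies the covariance of every second order process with stationary increments that satisfies (1.1) and (1.2).

**Remark 3.2.** Step (i) also gives the covariance explicitly. For general $K$, equations (3.4) yield $(G(t)/t^2)'=t^{H-I}(K-K^*)t^{H^*-I}$. Linear terms in $g$ cancel in (3.3), so (3.3) holds with
$$
g(t)=t^HKt^{H^*}+t\int_1^tu^{H-I}(K-K^*)u^{H^*-I}\,du,\qquad g(-t)=g(t)^*,\qquad t>0.
$$
For diagonal $H$, this recovers the power and logarithmic cross-covariances of [11] without a differentiability assumption.

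### 3.2. Time domain representations

If $\varphi$ is analytic on the strip $|\operatorname{Re}d|<1/2$, we define
$$
\varphi(D)=\frac1{2\pi i}\oint\varphi(z)(zI-D)^{-1}dz, \tag{3.6}
$$
where the contour lies in the strip and winds once around each eigenvalue of $D$. This standard rule respects sums and products, and agrees with the power series definition for entire $\varphi$ [8, Section 6.2]. It defines the gamma functions $\Gamma(I\pm D)$ used below.

Let $\kappa_t(x)=e_t(x)(x_+^{-D}A+x_-^{-D}\overline A)$ be the kernel in (1.3). For $z\in\mathbb C\setminus(-\infty,0]$ and real $v\ne0$, set
$$
P(z)=\int_1^z\zeta^{D-I}d\zeta,\qquad p_A(v)=-\sqrt{\frac2\pi}\,\Gamma(I-D)\operatorname{Im}\big(P(-iv)A\big), \tag{3.7}
$$
where the path of integration avoids $(-\infty,0]$. The following identity is proved in Appendix A.

**Proposition 3.1.** *For $A\in M(n,\mathbb C)$ and $t\in\mathbb R$, in the sense of $L^2$ Fourier transforms,*
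$$
\frac1{\sqrt{2\pi}}\int_{\mathbb R}e^{-iux}\kappa_t(x)\,dx=p_A(t-u)-p_A(-u).
$$

Parts (i) and (ii) of the next theorem contain [5, Theorem 3.2], with the same coefficients. In (i), only the eigenvalue $1/2$ is excluded, rather than the whole line $\operatorname{Re}h=1/2$.

**Theorem 3.2.** *Let $B_H$ be an OFBM satisfying (1.2) and (1.3), and write $A=A_1+iA_2$ with $A_1,A_2$ real. Then*
$$
\{B_H(t)\}_{t\in\mathbb R}\overset{\mathcal L}{=}\Big\{\int_{\mathbb R}\big(p(t-u)-p(-u)\big)B(du)\Big\}_{t\in\mathbb R} \tag{3.8}
$$
*with $p=p_A$. Moreover:*

*(i) If $1/2$ is not an eigenvalue of $H$, then (3.8) holds with $p(v)=v_+^DM_++v_-^DM_-$, where*
$$
M_\pm=\sqrt{\frac\pi2}\,\Gamma(I+D)^{-1}\Big(\sin\Big(\frac{\pi D}2\Big)^{-1}A_1\pm\cos\Big(\frac{\pi D}2\Big)^{-1}A_2\Big). \tag{3.9}
$$

*(ii) If $H=\frac12I$, then (3.8) holds with*
$$
p(v)=\sqrt{\frac\pi2}\operatorname{sign}(v)A_1-\sqrt{\frac2\pi}\log|v|\,A_2 .
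$$

*Proof.* By Proposition 3.1 and Plancherel's identity, the kernel in (3.8) with $p=p_A$ is square integrable, and the integrals in (1.3) and (3.8) have the same covariance. This proves the first claim.

(i) Replacing $A$ by $-iA=A_2-iA_1$ leaves $AA^*$ unchanged, so we may use $p=p_{-iA}$. Put $\Theta=\pi D/2$. Since $D$ is invertible, $P(z)=D^{-1}(z^D-I)$. Also, $(-iv)^D=|v|^D(\cos\Theta\mp i\sin\Theta)$ for $\pm v>0$. Up to an additive constant, which cancels in (3.8), it follows that $p(v)=v_+^DM_++v_-^DM_-$ with
$$
M_\pm=\sqrt{\frac2\pi}\,D^{-1}\Gamma(I-D)\big(\cos\Theta\,A_1\pm\sin\Theta\,A_2\big).
$$
Euler's reflection formula $\Gamma(1-d)\Gamma(1+d)\sin(\pi d)=\pi d$ gives
$$
\Gamma(I-D)\Gamma(I+D)\sin\Theta\cos\Theta=\frac\pi2D .
$$
The four commuting factors on the left are therefore invertible, and the expression for $M_\pm$ becomes (3.9).

(ii) For $D=0$, substitute $P(-iv)=\big(\log|v|-\frac{i\pi}2\operatorname{sign}v\big)I$ in (3.7). $\square$

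**Remark 3.3.** If $H$ is diagonal, the $k$th row of $p_A$ depends only on $h_k$ and the $k$th row of $A$. A component with $h_k=1/2$ thus has a kernel of the form in (ii), whatever the other eigenvalues are. This was conjectured in [2, Section 3.2].

## Appendix A. Fourier transform of the spectral kernel

*Proof of Proposition 3.1.* For $\operatorname{Re}\zeta>0$, Euler's integral
$$
\int_0^\infty e^{-\zeta x}x^{-d}\,dx=\Gamma(1-d)\zeta^{d-1}
$$
converges absolutely and uniformly for $d$ on the contour in (3.6). By Fubini's theorem, it remains valid with $D$ in place of $d$. Taking $\zeta=1$ shows that $\Gamma(I-D)$ is real. Integrating in $\zeta$ along a segment from $w$ to $z$ in the open right half-plane gives
$$
\int_0^\infty\frac{e^{-wx}-e^{-zx}}x\,x^{-D}\,dx=\Gamma(I-D)\big(P(z)-P(w)\big).
$$
Let $\varepsilon>0$, $z=\varepsilon-i(t-u)$ and $w=\varepsilon+iu$. The fraction in the integrand then equals $-ie^{-iux-\varepsilon x}e_t(x)$, so
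$$
\int_0^\infty e^{-iux-\varepsilon x}\kappa_t(x)\,dx=i\,\Gamma(I-D)\big(P(z)-P(w)\big)A .
$$
The negative half-line contributes the complex conjugate. Hence
$$
\frac1{\sqrt{2\pi}}\int_{\mathbb R}e^{-iux}e^{-\varepsilon|x|}\kappa_t(x)\,dx=-\sqrt{\frac2\pi}\,\Gamma(I-D)\operatorname{Im}\big((P(z)-P(w))A\big).
$$
Now let $\varepsilon\downarrow0$. Since $e^{-\varepsilon|x|}\kappa_t\to\kappa_t$ in $L^2$, the left-hand side converges in $L^2(du)$ to the transform of $\kappa_t$. By continuity of $P$, the right-hand side converges to $p_A(t-u)-p_A(-u)$ for every $u\notin\{0,t\}$. The two limits agree almost everywhere. $\square$
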